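\documentclass[11pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage{dsfont}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\wc}{\rightsquigarrow}
\renewcommand{\d}{\,\mathrm{d}}
\DeclareMathOperator{\oh}{o}
\DeclareMathOperator{\Oh}{O}
\DeclareMathOperator{\osc}{osc}
\newcommand{\EE}{\operatorname{\mathsf{E}}}
\newcommand{\PP}{\operatorname{\mathsf{P}}}
\newcommand{\1}{\mathds{1}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\hnu}{\hat{\nu}}
\newcommand{\tnu}{\tilde{\nu}}
\newcommand{\tPhi}{\widetilde{\Phi}}
\newcommand{\nH}[1]{\left\| #1 \right\|_{\cH}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{assumption}{Assumption}

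\title{An asymptotic expansion at nearly parametric rates\\ for the angular measure and the masses of its faces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The angular measure describes the dependence between extreme values of the components of a random vector, and its masses on the faces of the unit sphere tell which components are large together. Limit theorems for its rank-based estimators have rate $\sqrt{k}$, where the number $k$ of extreme observations is kept far below the sample size $n$ by a condition on the bias. We construct, in any dimension, a rank-based estimator whose asymptotic expansion remains valid in the presence of any finite number of power-type bias terms with unknown exponents. After a data-driven rescaling, its Gaussian limit is exactly the one that the uncorrected estimator would have without bias. The reason is that the correction is a Blaschke product in a dilation which preserves the law of the limit. For a nonparametric class containing the Student, H\"usler--Reiss, asymmetric logistic and usual Archimedean copulas and their mixtures, one may take $k=n^a$ for every $a<1$. The masses of all faces are then estimated with a normal limit at rate $n^{a/2}$. We also prove that no estimator admits a larger exponent.
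\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction and background}
\label{sec:intro}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $X=(X_1,\ldots,X_d)$, $d\ge2$, be a random vector with unknown continuous marginal distribution functions $F_1,\ldots,F_d$. Extreme value theory summarizes the dependence in the upper tail of $X$ by a limit measure. Inference on this measure meets two obstacles:
\begin{enumerate}
\item the data come from finite levels, and the resulting bias is usually controlled by discarding all but a small part of the sample;
\item the measure may charge the boundary of the orthant, on which no standardized observation ever lies.
\end{enumerate}
This paper develops a distribution theory that deals with both.

\smallskip
\noindent \textbf{Regular variation.} \quad
Put $U_j:=1-F_j(X_j)$ and $Z_j:=1/U_j$, and let $\mu_t:=t^{-1}\PP[tZ\in\cdot\,]$ for $0<t\le1$. We write $\mu(g)$ for $\int g\d\mu$. Throughout, we suppose that there is an \emph{exponent measure} $\nu$ on $E:=[0,\infty)^d\setminus\{0\}$ such that
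\begin{equation}
\label{eq:rv}
\lim_{t\to0}\mu_t(g)=\nu(g)
\end{equation}
for all bounded continuous $g$ that vanish near the origin. Equivalently, the functions
\[
\ell_t(x):=t^{-1}\PP[U_j\le tx_j\text{ for some }j],\qquad x\in[0,\infty)^d,
\]
converge to a limit $\ell$, the \emph{stable tail dependence function}; see \cite[Chapter~6]{dHF}. We have $\nu(c\,\cdot\,)=c^{-1}\nu(\cdot)$ for $c>0$. On $(0,\infty)$, each coordinate has density $y^{-2}$ under $\nu$ and density $y^{-2}\1\{y\ge t\}$ under $\mu_t$.

\smallskip
\noindent \textbf{Angular measure.} \quad
Fix $p\in[1,\infty)$ and let $\Sp:=\{z\in E:\|z\|_p=1\}$. The \emph{angular measure} is
\[
\Phi(\cdot):=\nu\bigl(\{z:\|z\|_p\ge1,\ z/\|z\|_p\in\cdot\,\}\bigr).
\]
For non-empty $J\subseteq\{1,\ldots,d\}$, define the \emph{faces} $E_J:=\{z\in E: z_j>0\iff j\in J\}$ and $\Sp_J:=\Sp\cap E_J$. The mass $\Phi(\Sp_J)$ is the weight of those extreme events in which precisely the components in $J$ take part.

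It is convenient to express all targets as integrals with respect to $\nu$. Fix a non-decreasing $C^\infty$ function $\chi$ that is equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$, and put $c_\chi:=\int_0^\infty\chi(r)r^{-2}\d r$. For bounded measurable $f:\Sp\to\R$ and for $x\in[0,1]^d$, let
\begin{equation}
\label{eq:tests}
h_f(z):=c_\chi^{-1}f(z/\|z\|_p)\,\chi(\|z\|_p),\qquad
h_x(z):=c_\chi^{-1}\chi\bigl(\max_jx_jz_j\bigr).
\end{equation}
By homogeneity, $\nu(h_f)=\Phi(f)$ and $\nu(h_x)=\ell(x)$.

\smallskip
\noindent \textbf{Empirical angular measure.} \quad
Consider $n$ independent copies $(X_{i1},\ldots,X_{id})$ of $X$, with standardized versions $U_i=(U_{ij})_j$ and $Z_i=(Z_{ij})_j$. Let $R_{ij}$ be the rank of $X_{ij}$ within the $j$th component, and put $\hat Z_{ij}:=n/(n+1-R_{ij})$. The classical empirical angular measure gives mass $1/k$ to the direction of each $\hat Z_i$ with $\|\hat Z_i\|_p\ge n/k$. It gives no mass to the proper faces.

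We modify it in two ways. The radial threshold is smoothed, as in \eqref{eq:tests}. Moreover, at level $1/t$, components below $t^{-\delta}$ are set to zero, where $\delta\in(0,1)$ is fixed. A cut of this form was proposed in \cite{SWT}, and we use a smooth version of it. Let $z^J$ be the vector $z$ with its coordinates outside $J$ replaced by zero. For a function $h$ on $E$, put
\[
h^t(z):=\sum_{J\ne\emptyset}\pi_J(t^{\delta-1}z)\,h(z^J),\qquad
\pi_J(v):=\prod_{j\in J}\chi(v_j)\prod_{j\notin J}\{1-\chi(v_j)\}.
\]
The \emph{uncorrected estimator} at level $1/t$ and its population version are
\[
\hnu_t(h):=\frac1{nt}\sum_{i=1}^nh^t(t\hat Z_i),\qquad \nu_t(h):=\mu_t(h^t).
\]
The role of $k$ is played by $nt$.

\smallskip
\noindent \textbf{Asymptotic distribution theory.} \quad
For $d=2$, the limit law of the empirical angular measure was found in \cite{EdHP,ES}. Lhaut and Segers \cite{LS}, whose paper is our starting point, refined it to an asymptotic expansion, which they used in \cite{LSgof} to test parametric models. Their theorem excludes mass on the proper faces and requires the bias to be $\oh(k^{-1/2})$. In general dimension, there are concentration bounds for the empirical angular measure \cite{CJLSS} and limit theorems for the empirical version of $\ell$ \cite{EKS,BCEV}.

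If the bias is of order $(k/n)^\rho$, it is negligible only for $k=\oh(n^{2\rho/(2\rho+1)})$. When nothing but its order is known, the corresponding rate cannot be improved \cite{DH}. For $\ell$, the leading bias term can be removed under a third-order condition \cite{FdHM,BEGG}, and the next term then sets the limit. For instance, the exponents computed in \cite[Section~4]{FdHM} move the bound on $k$ from $n^{2/3}$ to $n^{4/5}$ for the logistic model, and from $n^{4/(\kappa+4)}$ to $n^{8/(\kappa+8)}$ for the Student copula with $\kappa$ degrees of freedom. In both examples, we will reach $n^a$ for every $a<1$.

Less is known about the masses of the faces. The error bound in \cite{GSC} is of order $(\epsilon k)^{-1/2}+\epsilon$ plus a bias term, where $\epsilon$ is a tolerance, so it is at best of order $k^{-1/3}$. Other methods for finding groups of concomitant extremes are developed in \cite{CSS,SWT,MW}. We do not know of an earlier limit law for rank-based estimators of the masses $\Phi(\Sp_J)$.

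Our results are uniform over a class $\cH$ of functions on $E$. Let $\ell^\infty(\cH)$ be the space of bounded functions on $\cH$, with supremum norm $\nH{\cdot}$, and let $\wc$ denote weak convergence in the sense of \cite{VW}. Probabilities and expectations are outer ones where necessary. We write $\osc_rg(z)$ for the oscillation of $g$ on the open $\|\cdot\|_\infty$-ball of radius $r$ around $z$.

\begin{assumption}[Smoothness]
\label{ass:smooth}
There is $M\ge1$ such that the following holds.
\begin{enumerate}[label=(\roman*)]
\item On each face $E_J$, each $h\in\cH$ coincides with a function $h_J$ on $[0,\infty)^d$ that depends only on the coordinates in $J$ and is absolutely continuous in each of them, with Borel partial derivatives $\partial_jh_J$, and
\[
|h_J(z)|\le M\,\1\{\|z\|_\infty>1/M\},\qquad|\partial_jh_J(z)|\le M/(1+z_j).
\]
\item The covering numbers $N(\epsilon)$ of $\cH$ for the norm $\|h\|_*:=\sup_z|h(z)|/(1+\|z\|_\infty)^{1/4}$ satisfy $\int_0^1\sqrt{\log N(\epsilon)}\d\epsilon<\infty$.
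\item For $j\in J$ and compact $K\subset\{z:z_j>0\}$, we have $\sup_{h\in\cH}\int_{K\cap E_J}\osc_r\partial_jh_J\d\nu\to0$ as $r\to0$.
\end{enumerate}
\end{assumption}

The functions in $\cH$ may jump from one face to another. There are two main examples.

Call a class $\cF$ of functions on $\Sp$ \emph{facewise smooth} if its members have the form $\sum_Jf_J\1_{\Sp_J}$ with $f_J\in C^\infty(\R^d)$, the $f_J$ and their derivatives of each given order being bounded uniformly over the class. The indicators of the faces form such a class. So does the unit ball of the Hilbert space with a Gaussian reproducing kernel, which separates measures. The class $\cH_\cF:=\{h_f:f\in\cF\}$ satisfies Assumption~\ref{ass:smooth} \emph{for every} $\nu$. Here (i) follows by differentiation, (ii) from \cite[Theorem~2.7.1]{VW}, and (iii) from equicontinuity.

The class $\cH_\ell:=\{h_x:x\in[0,1]^d\}$ satisfies (i), and it satisfies (ii) because $\|h_x-h_{x'}\|_*\le C\|x-x'\|_\infty^{1/4}$. The partial derivatives are equi-Lipschitz functions multiplied by the indicators $\1\{x_jz_j\ge\max_{i\in J}x_iz_i\}$. Hence (iii) holds as soon as
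\begin{equation}
\label{eq:noatoms}
\nu(\{z:z_i=cz_j>0\})=0,\qquad i\ne j,\ c>0.
\end{equation}

\begin{assumption}[Separation of the faces]
\label{ass:sep}
For all $i\ne j$ and $c>0$,
\[
\lim_{\eta\to0}\limsup_{t\to0}\mu_t(\{z:z_i>c,\ t^{1-\delta}<z_j<\eta\})=0.
\]
\end{assumption}

In words, a component that is negligible compared with an extreme of size $1/t$ is, as a rule, below $t^{-\delta}$.

For a function $t\mapsto g_t$, let $Sg_t:=g_{t/2}$. A \emph{filter} is a real polynomial $\psi(\zeta)=\sum_l\psi_l\zeta^l$ with $\psi(1)=1$. It acts through $\psi(S)g_t=\sum_l\psi_lg_{2^{-l}t}$.

\begin{assumption}[Bias]
\label{ass:bias}
For some $\beta>0$, there exists a filter $\psi$ with all its zeros in the open unit disc such that $\nH{\psi(S)\nu_t-\nu}=\Oh(t^\beta)$ as $t\to0$.
\end{assumption}

Neither $\psi$ nor its degree is supposed to be known. The assumption holds whenever, in $\ell^\infty(\cH)$,
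\begin{equation}
\label{eq:expansion}
\nu_t=\nu+\sum_{m=1}^{m_0}\sum_{r=0}^{r_0}t^{\rho_m}(\log t)^r\,\Psi_{m,r}+\Oh(t^\beta)
\end{equation}
for some $m_0$, $r_0$, some exponents $\rho_m>0$ and some $\Psi_{m,r}\in\ell^\infty(\cH)$. Indeed, the double sum is annihilated by the filter proportional to $\prod_m(\zeta-2^{-\rho_m})^{r_0+1}$. The classical setting corresponds to $\psi=1$. Since $\ell_{t/2}(x)=2\ell_t(x/2)$, the third-order setting of \cite{FdHM}, in which the leading bias term is homogeneous in $x$, corresponds to a filter of degree one.

\smallskip
\noindent \textbf{Outline.} \quad
Section~\ref{sec:main} defines the estimator and states its expansion, followed by applications and a converse. The expansion is proved in Section~\ref{sec:proof}. The remaining proofs are collected in the supplement.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Main results and applications}
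\label{sec:main}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

If $\psi$ were known, one could use $\psi(S)\hnu_t$. This is Richardson extrapolation, known in extreme value statistics as the generalized jackknife \cite{GMN}. But the exponents in \eqref{eq:expansion} are hard to recover, since they may be close together and their coefficients may vanish. Moreover, a filter generally changes the covariance of the limit, so a fitted filter that does not converge need not produce a limit law. We therefore do not estimate $\psi$. We fit a filter that makes the estimates flat as a function of $t$, and we keep only a factor of it which leaves the limit law unchanged.

We first describe that law. Let $W$ be the centered Gaussian process on $L^2(\nu)$ with covariance $\nu(gg')$, and put
\[
W_{n,t}(g):=\frac1{\sqrt{nt}}\sum_{i=1}^n\bigl\{g(tZ_i)-\EE[g(tZ)]\bigr\},\qquad Dg(z):=\sqrt2\,g(z/2).
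\]
Then $W_{n,t/2}(g)=W_{n,t}(Dg)$. By homogeneity of $\nu$, the dilation $D$ is a unitary operator on $L^2(\nu)$. For $h\in\cH$, let $\partial_jh$ be equal to $\partial_jh_J$ on $E_J$, and define
\begin{equation}
\label{eq:A}
Ah(z):=\sum_{j=1}^d\int_{\{y_j>0\}}y_j^2\,\partial_jh(y)\,\1\{z_j\ge y_j\}\,\nu(\mathrm{d}y).
\end{equation}
We have $|Ah(z)|\le M\sum_j\log(1+z_j)$, so $Ah\in L^2(\nu)$. Finally, set
\[
E_{n,t}(h):=W_{n,t}(h^t-Ah),\qquad\alpha(h):=W(h-Ah).
\]
As in \cite[Theorem~2]{LS}, the first term is the one obtained with known margins. The second one is an integral of the marginal tail empirical processes and accounts for the ranks.

\begin{proposition}[The uncorrected estimator]
\label{prop:uncorrected}
Let Assumptions~\ref{ass:smooth} and~\ref{ass:sep} hold. Then $\nu_t(h)\to\nu(h)$ as $t\to0$, for each $h\in\cH$. There is a constant $C$, depending only on $d$, $\chi$, $M$ and $\cH$, such that
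\begin{equation}
\label{eq:moment}
\sqrt{nt}\,\EE\nH{\hnu_t-\nu_t}+\EE\nH{E_{n,t}}\le C,\qquad n\ge1,\ 0<t\le1.
\end{equation}
If $t=t(n)\to0$ and $nt\to\infty$, then
\begin{equation}
\label{eq:lin}
\nH{\sqrt{nt}\,(\hnu_t-\nu_t)-E_{n,t}}=\oh_{\PP}(1).
\end{equation}
Moreover, jointly for any finite number of integers $l\ge0$, the processes $E_{n,2^{-l}t}$ converge weakly in $\ell^\infty(\cH)$ to tight versions of $\alpha_l(h):=W(D^l(h-Ah))$.
\end{proposition}

The proof is in Appendix~\ref{app:uncorrected}. In particular, $\alpha$ is the limit of $\sqrt k(\hnu_{k/n}-\nu)$ when the bias is negligible.

We now define the corrected estimator for a given $k$. Besides the $n$ observations, we set aside a pilot sample of size $n':=\lceil n/\log n\rceil$, which is a vanishing fraction of the data. Let $\hnu'_t$ be the uncorrected estimator computed from the ranks within the pilot sample. As in \cite{FdHM}, the correction is learned at a lower threshold than the one at which it is used. Put
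\[
\tau:=2^{\lceil2\log_2\log n\rceil}\,k/n,\qquad\sigma:=(n'\tau)^{-1/2},\qquad Y_i:=\hnu'_{2^{-i}\tau}\quad(i\ge0).
\]
For the sequences $k$ considered below, $\tau\le1$ when $n$ is large. Note that $SY_i=Y_{i+1}$.

\emph{Step 1.} Write $|\varphi|:=\sum_l2^l|\varphi_l|$. Among the filters of degree at most $\log n$, let $\hat\varphi$ minimize the convex criterion
\begin{equation}
\label{eq:criterion}
|\varphi|+\sigma^{-1}\sup_{i\ge0}2^{-i}\nH{\varphi(S)(Y_{i+1}-Y_i)}.
\end{equation}

\emph{Step 2.} Let $\zeta_1,\ldots,\zeta_N$ be the zeros of $\hat\varphi$ of modulus less than $6/5$, repeated according to multiplicity. Form the Blaschke product
\begin{equation}
\label{eq:blaschke}
B(\zeta):=\pm\prod_{m=1}^N\frac{\sqrt2\,(\zeta-\zeta_m)}{2-\bar\zeta_m\zeta}=\sum_{l\ge0}B_l\zeta^l.
\end{equation}
Its coefficients are real, and we choose the sign so that $B(1)>0$. The \emph{corrected estimator} and the \emph{effective number of extremes} are
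\[
\tnu:=\frac1{B(1)}\sum_{l\ge0}B_l\,\hnu_{2^{-l}k/n},\qquad\hat k:=B(1)^2\,k.
\]
This sum and the supremum in \eqref{eq:criterion} have finitely many non-zero terms, because $\hnu_t$ vanishes on $\cH$ for $nt\le1/M$. The angular measure and the stable tail dependence function are estimated by $\tPhi(f):=\tnu(h_f)$ and $\tilde\ell(x):=\tnu(h_x)$.

\begin{theorem}[Asymptotic expansion in the presence of bias]
\label{thm:main}
Let Assumptions~\ref{ass:smooth}--\ref{ass:bias} hold. Let $k\to\infty$ with $k\le n^a$ for some $a<2\beta/(2\beta+1)$. Then $1\le k/\hat k=\Oh_{\PP}(1)$,
\begin{equation}
\label{eq:main1}
\Bigl\|\sqrt{\hat k}\,(\tnu-\nu)-\sum_{l\ge0}2^{l/2}B_l\,E_{n,2^{-l}k/n}\Bigr\|_{\cH}=\oh_{\PP}(1),
\end{equation}
and
\begin{equation}
\label{eq:main2}
\sqrt{\hat k}\,(\tnu-\nu)\wc\alpha\qquad\text{in }\ell^\infty(\cH).
\end{equation}
\end{theorem}

The admissible range of $k$ is determined by the remainder in \eqref{eq:expansion} alone, however large the preceding terms are. The limit $\alpha$ depends neither on these terms nor on the fitted filter. Consequently, any limit law derived from $\sqrt k(\hnu_{k/n}-\nu)\wc\alpha$ by the continuous mapping theorem or the delta method carries over to $(\tnu,\hat k)$, with the same critical values.

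\medskip
\noindent \textbf{Nearly parametric rates.} \quad
For many copulas, $\beta$ can be taken arbitrarily large. A \emph{monomial} in $y\in[0,1]^m$ is a function $y^e:=\prod_ly_l^{e_l}$ with real exponents $e_l\ge0$. A function of $y$ is \emph{quasi-smooth} if it is obtained by inserting finitely many monomials into a $C^\infty$ function on a Euclidean space.

We say that the copula of $X$ has a \emph{smooth corner} if there is $u_0>0$ with the following property. For every $m\ge2$ and all distinct $j_1,\ldots,j_m$, there is a quasi-smooth $\phi$ such that
\begin{equation}
\label{eq:corner}
\PP[U_{j_1}\le u_1,\ldots,U_{j_m}\le u_m]=u_1\,\phi\Bigl(\frac{u_1}{u_2},\ldots,\frac{u_{m-1}}{u_m},u_m\Bigr)
\end{equation}
whenever $0<u_1\le\dots\le u_m\le u_0$. This is a nonparametric condition on the joint tails only. The smooth functions, the monomials and $u_0$ are all unknown.

\begin{theorem}[Copulas with a smooth corner]
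\label{thm:corner}
Suppose that the copula has a smooth corner. Let $\cH=\cH_\cF$ for a facewise smooth class $\cF$, or let $\cH=\cH_\ell$ and suppose \eqref{eq:noatoms}. Then \eqref{eq:rv} and Assumptions~\ref{ass:smooth}--\ref{ass:bias} hold for every $\delta\in(0,1)$ and every $\beta>0$. Hence the conclusions of Theorem~\ref{thm:main} hold whenever $k\to\infty$ and $k\le n^a$ for some $a<1$.
\end{theorem}

\begin{proposition}[Examples]
\label{prop:examples}
In every dimension, the following copulas and all their finite mixtures have a smooth corner:
\begin{enumerate}[label=(\alph*)]
\item Student copulas with a non-singular correlation matrix and $\kappa>0$ degrees of freedom;
\item Archimedean copulas $g(\sum_jg^{-1}(v_j))$ such that $1-g(s)=s^\gamma L(s^\theta)$ near zero, with $0<\gamma\le1$, $\theta>0$, $L\in C^\infty$ and $L(0)>0$, for instance the Clayton, Frank, Gumbel and Joe copulas;
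\item the asymmetric logistic and the non-degenerate H\"usler--Reiss extreme value copulas.
\end{enumerate}
\end{proposition}

These results are proved in Appendices~\ref{app:corner} and~\ref{app:examples}. Taking for $\cF$ the indicators of the faces gives the first corollary. The second one provides confidence intervals without an estimate of the covariance of $\alpha$. Both are proved at the end of Section~\ref{sec:proof}.

\begin{corollary}[Masses of the faces]
\label{cor:faces}
Suppose that the copula has a smooth corner, and let $k=\lfloor n^a\rfloor$ with $0<a<1$. Then the vector
\[
\Bigl(\sqrt{\hat k}\,\{\tPhi(\Sp_J)-\Phi(\Sp_J)\}\Bigr)_{J\ne\emptyset}
\]
has a centered normal limit. For a singleton $J$, the limit variance is
\[
\Phi(\Sp_J)\{1-\Phi(\Sp_J)\}\,c_\chi^{-2}\int_0^\infty\chi(r)^2r^{-2}\d r.
\]
With probability tending to one, $\{J:\tPhi(\Sp_J)>k^{-1/2}\}=\{J:\Phi(\Sp_J)>0\}$.
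\end{corollary}

\begin{corollary}[Confidence intervals]
\label{cor:ci}
In the setting of Theorem~\ref{thm:main}, let $h\in\cH$ be such that $\alpha(h)$ has positive variance. Compute $\tnu(h)$ on each of $G\ge2$ independent samples of size $n$, using one common pilot sample. Then Student's statistic for these $G$ values, centered at $\nu(h)$, converges weakly to Student's law with $G-1$ degrees of freedom.
\end{corollary}

\medskip
\noindent \textbf{The range of $k$.} \quad
The exponents in Theorems~\ref{thm:main} and~\ref{thm:corner} cannot be improved by any method. This is so even if the margins are known, only the extremal coefficient $\ell(\mathbf1)=\ell(1,\ldots,1)$ is estimated, and no uniformity in the copula is required.

\begin{theorem}[Sharpness]
\label{thm:sharp}
Let $T_n$ be any estimators based on $n$ observations of $U$, let $1\le k(n)\le n$, and put $a:=\limsup_n\log k/\log n$.
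\begin{enumerate}[label=(\alph*)]
\item If $a>2\beta/(2\beta+1)$, there is a copula satisfying Assumptions~\ref{ass:smooth}--\ref{ass:bias}, for $\cH_\ell$ and this $\beta$, under which $\sqrt k\,\{T_n-\ell(\mathbf1)\}$ is not bounded in probability.
\item If $a=1$, there is such a copula that has a smooth corner.
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:sharp}.

Some limits to the scope of these results should be noted. The test functions are Lipschitz within each face, so Theorem~\ref{thm:main} does not contain the expansion for angular distribution functions in \cite{LS}. Proposition~\ref{prop:examples} does not cover the Gaussian copula. The measure $\tPhi$ is signed. Finally, $k/\hat k$ may be large when many bias terms have to be removed, and we make no claim about small samples.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem~\ref{thm:main}}
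\label{sec:proof}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Write $t_l:=2^{-l}k/n$ and $b_l:=2^{l/2}B_l$. Since $B(1)=\sum_lB_l$,
\begin{equation}
\label{eq:twoterms}
\sqrt{\hat k}\,(\tnu-\nu)=\sum_{l\ge0}b_l\sqrt{nt_l}\,(\hnu_{t_l}-\nu_{t_l})+\sqrt k\sum_{l\ge0}B_l(\nu_{t_l}-\nu)=:V_n+r_n.
\end{equation}
We call $V_n$ the stochastic term and $r_n$ the bias term.

\smallskip
\noindent \textbf{Outline of the proof.} \quad
In Section~\ref{sec:filter}, we show that $\hat\varphi$ reduces the bias to the size of the pilot noise, at the pilot level and at all higher levels. The comparison of a fitted filter with an unknown ideal one through their product is borrowed from adaptive signal denoising \cite{JN}. We then study the factorization of $\hat\varphi$ into $B$ and a factor without small zeros, a local form of the classical factorization in Hardy spaces \cite{Duren}. Section~\ref{sec:terms} deals with the two terms in \eqref{eq:twoterms}.

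\subsection{The fitted filter and its Blaschke factor}
\label{sec:filter}

Put $g_i:=\nu_{2^{-i}\tau}$ and
\[
\xi_n:=\sigma^{-1}\sup_{i\ge0}2^{-i}\nH{Y_i-g_i}.
\]
By \eqref{eq:moment} for the pilot sample, $\EE\xi_n\le C\sum_i2^{-i/2}$. It is therefore enough to work on the event $\{\xi_n\le\xi\}$, for an arbitrary fixed $\xi$. This event depends on the pilot sample only. In the rest of this section, the constants $C$ may depend on $\xi$ and $\psi$, but not on $n$.

The quantity $n'\tau$ is of exact order $k\log n$. Hence $\sqrt k\,\sigma\to0$ and, by the condition on $a$,
\[
\tau^\beta/\sigma=\Oh\bigl(\sqrt k\,(k/n)^\beta(\log n)^{2\beta+1/2}\bigr)\to0.
\]
For large $n$, the degree $m$ of $\psi$ is at most $\log n$, and Assumption~\ref{ass:bias} gives
\begin{equation}
\label{eq:ideal}
\sup_{i\ge0}\nH{\psi(S)g_i-\nu}\le\sigma.
\end{equation}
For every filter $\varphi$, we have $\nH{\varphi(S)(Y_i-g_i)}\le2^i|\varphi|\,\xi\sigma$. The value of \eqref{eq:criterion} at $\psi$ is thus at most $\Lambda:=|\psi|+2+3|\psi|\xi$. The same is then true of its value at $\hat\varphi$. In particular, $|\hat\varphi|\le\Lambda$.

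\smallskip
\noindent \textbf{The bias after filtering.} \quad
Let $e_i:=\hat\varphi(S)g_i-\nu$. We claim that
\begin{equation}
\label{eq:claim}
\sup_{i\ge0}\nH{e_i}\le C\sigma.
\end{equation}
The bound on the criterion yields $\nH{e_{i+1}-e_i}\le2^i\Lambda(1+3\xi)\sigma$. Filters commute and preserve constants, so \eqref{eq:ideal} yields
\begin{equation}
\label{eq:recurrence}
\nH{\psi(S)e_i}=\nH{\hat\varphi(S)\{\psi(S)g_i-\nu\}}\le\Lambda\sigma,\qquad i\ge0.
\end{equation}
From $e_0=\psi(S)e_0-\sum_{l\le m}\psi_l(e_l-e_0)$, we deduce that $\nH{e_i}\le C\sigma$ for $i\le m$.

It remains to propagate this bound. For a sequence $(x_i)$ in a complex normed space and $|\zeta|<1$, iteration of $x_{i+1}=\zeta x_i+(S-\zeta)x_i$ gives
\[
\sup_i\|x_i\|\le\|x_0\|+(1-|\zeta|)^{-1}\sup_i\|(S-\zeta)x_i\|.
\]
Applying this to the $m$ linear factors of $\psi$ in turn, we get
\[
\sup_i\nH{e_i}\le C\max_{i\le m}\nH{e_i}+C\sup_i\nH{\psi(S)e_i}.
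\]
Together with \eqref{eq:recurrence}, this proves \eqref{eq:claim}.

\smallskip
\noindent \textbf{The factorization.} \quad
Each factor in \eqref{eq:blaschke} has modulus one on the circle $|\zeta|=\sqrt2$ and modulus less than one inside it. The function $q:=\hat\varphi/B$ is a polynomial without zeros in the disc $|\zeta|<6/5$. By the maximum principle, $|q(\zeta)|\le\Lambda$ for $|\zeta|\le\sqrt2$. As $q(1)=1/B(1)$, we find
\begin{equation}
\label{eq:B1}
\Lambda^{-1}\le B(1)\le1,
\end{equation}
which proves the statement on $k/\hat k$.

By compactness of the disc $|\zeta_m|\le6/5$, the factors in \eqref{eq:blaschke} are bounded at $\zeta=1$ by an absolute constant less than one. So \eqref{eq:B1} implies $N\le C$. On the disc $|\zeta|\le3/2$, each factor is holomorphic and bounded by $20$. Cauchy's inequalities give $|B_l|\le C(2/3)^l$, whence
\begin{equation}
\label{eq:decay}
|b_l|\le C\,(0.95)^l,\qquad l\ge0.
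\end{equation}
Further, $\sum_lb_l\zeta^l=B(\sqrt2\,\zeta)$ has modulus one on the unit circle. Computing the Fourier coefficients of its squared modulus, we obtain
\begin{equation}
\label{eq:allpass}
\sum_{l\ge0}b_l\,b_{l+r}=\1\{r=0\},\qquad r=0,1,2,\ldots
\end{equation}

Finally, $\log(\Lambda/|q|)$ is harmonic and non-negative on $|\zeta|<6/5$, and at most $\log\Lambda$ at $\zeta=1$. By Harnack's inequality, $|1/q|\le C$ on $|\zeta|\le11/10$. The Taylor coefficients $c_l$ of $1/q$ at the origin therefore satisfy
\begin{equation}
\label{eq:inverse}
\sum_{l\ge0}|c_l|\le C.
\end{equation}

\subsection{Asymptotic expansions of the two terms in \eqref{eq:twoterms}}
\label{sec:terms}

\noindent \textbf{The bias term $r_n$.} \quad
Let $i$ be the index for which $2^{-i}\tau=k/n$. We have $\nH{\nu_t}\le dM^2$ for all $t$, so the series below converge absolutely. The identity $B=(1/q)\,\hat\varphi$ gives
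\[
r_n=\sqrt k\sum_{l\ge0}B_l(g_{i+l}-\nu)=\sqrt k\sum_{l\ge0}c_l\,e_{i+l}.
\]
By \eqref{eq:claim} and \eqref{eq:inverse}, $\nH{r_n}\le C\sqrt k\,\sigma\to0$.

\smallskip
\noindent \textbf{The stochastic term $V_n$.} \quad
By \eqref{eq:decay},
\[
\Bigl\|V_n-\sum_{l\ge0}b_lE_{n,t_l}\Bigr\|_{\cH}\le C\sum_{l\ge0}(0.95)^l\nH{\sqrt{nt_l}\,(\hnu_{t_l}-\nu_{t_l})-E_{n,t_l}}.
\]
Each norm on the right is $\oh_{\PP}(1)$ by \eqref{eq:lin}. Its expectation is bounded uniformly in $l$ and $n$ by \eqref{eq:moment}. The sum is thus $\oh_{\PP}(1)$, and \eqref{eq:main1} follows.

Let $\mathcal B$ be the set of all real sequences that satisfy \eqref{eq:decay} and \eqref{eq:allpass}. It is compact in $\ell^1$. Suppose that $b^{(n)}\to b$ in $\mathcal B$, these sequences being deterministic. Truncate the series with the help of \eqref{eq:moment} and apply the joint convergence in Proposition~\ref{prop:uncorrected}. This gives $\sum_lb_l^{(n)}E_{n,t_l}\wc\sum_lb_l\alpha_l$, and the limit is a tight centered Gaussian process. Put $g:=h-Ah$ and $g':=h'-Ah'$, and let $b_l:=0$ for $l<0$. Since $D$ is unitary, the covariance of the limit at $(h,h')$ is
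\[
\sum_{l,l'}b_lb_{l'}\,\nu\bigl(D^lg\cdot D^{l'}g'\bigr)=\sum_{r\in\mathbb Z}\nu(g\cdot D^rg')\sum_lb_lb_{l+r}=\nu(gg'),
\]
by \eqref{eq:allpass}. So the limit has the law of $\alpha$, \emph{whatever} $b\in\mathcal B$. By compactness, for every bounded Lipschitz function $F$ on $\ell^\infty(\cH)$,
\begin{equation}
\label{eq:uniform}
\sup_{b\in\mathcal B}\Bigl|\EE F\Bigl(\sum_lb_lE_{n,t_l}\Bigr)-\EE F(\alpha)\Bigr|\to0.
\end{equation}

\smallskip
\noindent \textbf{Conclusion of the proof of Theorem~\ref{thm:main}.} \quad
The fitted sequence $(b_l)$ is a function of the pilot ranks. It takes finitely many values and is independent of the main sample. Its probability of belonging to $\mathcal B$ is at least $\PP[\xi_n\le\xi]$. Condition on it, apply \eqref{eq:uniform}, and let $\xi\to\infty$. In view of \eqref{eq:main1}, this proves \eqref{eq:main2}. \qed

\smallskip
\noindent \textbf{Proof of the corollaries.} \quad
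The normal limit in Corollary~\ref{cor:faces} follows from Theorem~\ref{thm:corner}. Let $h=h_f$ with $f=\1_{\Sp_J}$. If $J=\{j\}$, then \eqref{eq:A} gives
\[
(h-Ah)(z)=c_\chi^{-1}\chi(z_j)\{\1_{E_J}(z)-\Phi(\Sp_J)\}.
\]
On $E_J$, the coordinate $z_j$ has density $\Phi(\Sp_J)y^{-2}$ under $\nu$, and the variance formula follows. If $\Phi(\Sp_J)=0$, then $h-Ah=0$ in $L^2(\nu)$, so that $\sqrt k\,\tPhi(\Sp_J)=\oh_{\PP}(1)$. Otherwise, $\tPhi(\Sp_J)$ has a positive limit. This proves the last claim.

In Corollary~\ref{cor:ci}, the $G$ estimates share the same $\hat k$ and are independent given the pilot sample. By \eqref{eq:main1} and \eqref{eq:uniform}, their errors multiplied by $\hat k^{1/2}$ converge jointly to independent copies of $\alpha(h)$. It remains to note that Student's statistic is scale invariant. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
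\newpage
\appendix
\numberwithin{equation}{section}

\begin{center}
\Huge \textbf{Supplement}
\end{center}

Appendix~\ref{app:uncorrected} treats the uncorrected estimator. Appendix~\ref{app:corner} derives the bias expansion for copulas with a smooth corner, and Appendix~\ref{app:examples} verifies the examples. The lower bound is proved in Appendix~\ref{app:sharp}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Proposition~\ref{prop:uncorrected}}
\label{app:uncorrected}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this appendix, $k:=nt$ and $w_j(y):=W_{n,t}(\1\{z_j\ge y\})$. We have
\begin{equation}
\label{eq:three}
\sqrt k\,(\hnu_t-\nu_t)(h)=W_{n,t}(h^t)+\sum_J\{R_J(h)+R'_J(h)\},
\end{equation}
where
\begin{align*}
R_J(h)&:=k^{-1/2}\sum_i\pi_J(t^\delta\hat Z_i)\{h_J(t\hat Z_i)-h_J(tZ_i)\},\\
R'_J(h)&:=k^{-1/2}\sum_ih_J(tZ_i)\{\pi_J(t^\delta\hat Z_i)-\pi_J(t^\delta Z_i)\}.
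\end{align*}

\smallskip
\noindent \textbf{Known margins.} \quad
Let $H(z):=(1+\|z\|_\infty)^{1/4}\1\{\|z\|_\infty>1/M\}$. Then $\mu_t(H^2)\le C$. The weights $\pi_J$ sum to at most one, so $|h^t-(h')^t|\le\|h-h'\|_*H$. Given the sample, the symmetrized version of $h\mapsto W_{n,t}(h^t)$ is therefore sub-Gaussian for $\|\cdot\|_*$ multiplied by $\{k^{-1}\sum_iH(tZ_i)^2\}^{1/2}$. By symmetrization and Dudley's entropy bound \cite[Lemma~2.3.1 and Corollary~2.2.8]{VW}, for all $n$, $t$ and $r$,
\begin{equation}
\label{eq:dudley}
\EE\sup_{\|h-h'\|_*\le r}\bigl|W_{n,t}(h^t)-W_{n,t}((h')^t)\bigr|\le C\int_0^r\sqrt{1+\log N(\epsilon/2)}\d\epsilon.
\end{equation}
In particular, $\EE\sup_h|W_{n,t}(h^t)|\le C$. Next, by Fubini's theorem,
\begin{equation}
\label{eq:WA}
W_{n,t}(Ah)=\sum_j\int_{\{z_j>0\}}z_j^2\,\partial_jh(z)\,w_j(z_j)\,\nu(\mathrm{d}z).
\end{equation}
Put $\omega(y):=y^{1/2}\min(1,y)$. Since $\EE|w_j(y)|\le y^{-1/2}$, the supremum over $h$ of the absolute value of the $j$th integrand has expectation at most $M\omega(z_j)$. For $0<\eta<1$, let $K_{j,\eta}:=\{z:z_j\ge\eta,\ \|z\|_\infty\le1/\eta\}$. From the marginal densities, we get for $\mu=\nu$ and for $\mu=\mu_t$ that
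\begin{equation}
\label{eq:omega}
\int\omega(z_j)\,\mu(\mathrm{d}z)\le4,\qquad\int_{K_{j,\eta}^c}\omega(z_j)\,\mu(\mathrm{d}z)\le2(d+1)\sqrt\eta.
\end{equation}
It follows that $\EE\nH{E_{n,t}}\le C$.

\smallskip
\noindent \textbf{The effect of the ranks.} \quad
Fix $i$ and $j$, condition on the vector $U_i$, and write $u:=U_{ij}$ and $v:=1/\hat Z_{ij}$. Then $nv-1$ is binomial with parameters $n-1$ and $u$. The inequality $|\log x|\le|x-1|/\sqrt x$ gives
\[
\Delta_{ij}:=\Bigl|\log\frac{1+t\hat Z_{ij}}{1+tZ_{ij}}\Bigr|
\le\frac{t\,|v-u|}{\sqrt{uv(u+t)(v+t)}}
\le\frac{|v-u|}{\sqrt{uv}}\min\Bigl(1,\frac t{\sqrt{uv}}\Bigr).
\]
If $nu\ge1$, we use the Cauchy--Schwarz inequality with $\EE(v-u)^2\le2u/n$ and $\EE v^{-2}\le2u^{-2}$. If $nu<1$, we use $v>u$ and $\EE v\le2/n$. In both cases,
\begin{equation}
\label{eq:ranks}
\EE[\Delta_{ij}\mid U_i]\le2k^{-1/2}\omega(tZ_{ij}),\qquad
\EE\bigl[|\sqrt v-\sqrt u|\bigm|U_i\bigr]\le\sqrt{2/n}.
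\end{equation}
Change the coordinates of $tZ_i$ into those of $t\hat Z_i$ one at a time. This splits $R_J$ into $\sum_{j\in J}R_{J,j}$, and the $i$th increment of $h_J$ in $R_{J,j}$ is bounded by $M\Delta_{ij}$. By \eqref{eq:omega} and \eqref{eq:ranks}, $\EE\nH{R_{J,j}}\le8M$.

As a function of $\sqrt u$, the quantity $\chi(t^\delta/u)$ is Lipschitz with constant $Ct^{-\delta/2}$. The second bound in \eqref{eq:ranks} thus gives, for $c>0$,
\begin{equation}
\label{eq:weights}
\EE\frac1k\sum_i\1\{\|tZ_i\|_\infty\ge c\}\,\bigl|\pi_J(t^\delta\hat Z_i)-\pi_J(t^\delta Z_i)\bigr|\le\frac{C}{c\sqrt{nt^\delta}}.
\end{equation}
Hence $\EE\nH{R'_J}\le Ct^{(1-\delta)/2}$. This completes the proof of \eqref{eq:moment}.

\smallskip
\noindent \textbf{Weak convergence.} \quad
From now on, $t\to0$ and $k\to\infty$. Recall that $W_{n,2^{-l}t}(g)=W_{n,t}(D^lg)$, and note that
\[
D^lh^{2^{-l}t}(z)=2^{l/2}\sum_Jh_J(2^{-l}z)\,\pi_J(2^{-l\delta}t^{\delta-1}z).
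\]
Fix $l$ and $\eta>0$. For small $t$, the weight $\pi_J(2^{-l\delta}t^{\delta-1}z)$ equals $\pi_J(z/\eta)$ unless some coordinate of $z$ lies in $(t^{1-\delta},2\eta)$. By Assumption~\ref{ass:sep}, within any set bounded away from the origin, the $\mu_t$-measure of this exceptional set vanishes as $t\to0$ and then $\eta\to0$. The function $\pi_J(\cdot/\eta)$ is continuous, and it tends pointwise to $\1_{E_J}$ as $\eta\to0$.

Together with \eqref{eq:rv}, this shows first that $\nu_t(h)\to\nu(h)$. It also shows that the covariances of the variables $W_{n,t}(D^lh^{2^{-l}t})$ and $w_j(y)$ converge to those of $W(D^lh)$ and $W(\1\{z_j\ge y\})$. The summands are $\Oh(k^{-1/2})$, so the finite-dimensional distributions converge by Lindeberg's theorem. The processes indexed by $h$ are asymptotically tight by \eqref{eq:dudley}. The univariate tail empirical processes $w_j$ converge weakly to continuous limits, uniformly on compact subsets of $(0,\infty)$; see for instance \cite[Proposition~2]{LS}. All these processes therefore converge jointly.

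If the $j$th integral in \eqref{eq:WA} is restricted to $K_{j,\eta}$, it becomes a continuous linear map of $w_j$ into $\ell^\infty(\cH)$. By \eqref{eq:omega}, the remainder has expected norm at most $C\sqrt\eta$. The same holds for $W$ in place of $W_{n,t}$, and for $D^lAh$, where $w_j(y)$ is replaced by $2^{l/2}w_j(2^ly)$. Letting $\eta\to0$, we obtain the joint convergence $E_{n,2^{-l}t}\wc\alpha_l$.

\smallskip
\noindent \textbf{Linearization.} \quad
We have seen that $R'_J$ is negligible. By \eqref{eq:three} and \eqref{eq:WA}, it remains to show that, for $j\in J$ and uniformly in $h$,
\begin{equation}
\label{eq:goal}
R_{J,j}(h)=-\int_{E_J}z_j^2\,\partial_jh_J(z)\,w_j(z_j)\,\nu(\mathrm{d}z)+\oh_{\PP}(1).
\end{equation}
By \eqref{eq:omega} and \eqref{eq:ranks}, we may restrict the sum to the indices with $tZ_i\in K:=K_{j,\eta}$, and the integral to $K$, at an expected cost of at most $C\sqrt\eta$.

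For each coordinate $m$, the definition of the ranks gives
\[
\frac1{t\hat Z_{im}}=\frac1{tZ_{im}}+\frac{w_m(tZ_{im})}{\sqrt k}.
\]
Hence, uniformly over the indices with $tZ_i\in K$,
\[
\sqrt k\,(t\hat Z_{ij}-tZ_{ij})=-(tZ_{ij})^2w_j(tZ_{ij})+\oh_{\PP}(1),\qquad\|t\hat Z_i-tZ_i\|_\infty=\oh_{\PP}(1).
\]
For coordinates of $tZ_i$ close to zero, the second relation follows from the monotonicity of the rank transformation. The $i$th increment of $h_J$ in $R_{J,j}$ equals $t\hat Z_{ij}-tZ_{ij}$ times an average of values of $\partial_jh_J$ at points within distance $\|t\hat Z_i-tZ_i\|_\infty$ of $tZ_i$.

We conclude by a uniformity argument of the type used in \cite{BT}. Partition $K$ into finitely many boxes $Q$ with sides of length at most $r$. They are $\nu$-continuity sets in $E$. Let $\hat\mu:=k^{-1}\sum_i\pi_J(t^\delta\hat Z_i)\,\delta_{tZ_i}$, where $\delta_z$ is the unit mass at $z$. By \eqref{eq:weights}, Chebyshev's inequality and the above approximation of the weights, $\hat\mu(Q)\to\nu(Q\cap E_J)$ in probability for each $Q$. Comparing the restricted sum and the restricted integral box by box, we bound their difference, uniformly in $h$, by
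\[
\oh_{\PP}(1)+C_\eta\sup_{|y-y'|\le r}\bigl|y^2w_j(y)-y'^2w_j(y')\bigr|
+\sup_y\bigl|y^2w_j(y)\bigr|\,\sup_{h\in\cH}\int_{K\cap E_J}\osc_{3r}\partial_jh_J\d\nu,
\]
where $y,y'\in[\eta,1/\eta]$. Let $n\to\infty$ and then $r\to0$. The second term vanishes by the asymptotic equicontinuity of $w_j$, and the third one by Assumption~\ref{ass:smooth}(iii). Letting $\eta\to0$ proves \eqref{eq:goal}, and hence \eqref{eq:lin}. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem~\ref{thm:corner}}
\label{app:corner}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Quasi-smooth functions on $[0,1]^m$ are continuous. They are stable under sums, products and the operators $y_l\partial/\partial y_l$, and under composition with functions that are smooth on a neighborhood of their range.

A quasi-smooth $\phi$ can be viewed as a smooth function of $m$ blocks of variables, where the $l$th block consists of positive powers of $y_l$. Fix $N>0$ and $P\subseteq\{1,\ldots,m\}$. Apply Taylor's formula with integral remainder, to a sufficiently high order, in each block $l\in P$. This writes $\phi$ as a finite sum of terms
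\begin{equation}
\label{eq:taylor}
\Bigl(\prod_{l\in P'}y_l^{c_l}\Bigr)\,\phi'\bigl((y_l)_{l\notin P'}\bigr),\qquad P'\subseteq P,\quad c_l\ge0,\quad|\phi'|\le C\prod_{l\in P\setminus P'}y_l^N.
\end{equation}
The exponents $c_l$ depend only on $N$ and on the monomials. The constant $C$ involves finitely many derivatives of the smooth function.

\smallskip
\noindent \textbf{Regular variation and separation.} \quad
Let $x\in[0,1]^d$ and $t\le u_0$. By inclusion--exclusion and \eqref{eq:corner}, $\ell_t(x)-\sum_jx_j$ is a signed sum of terms
\[
x_{j_1}\,\phi\bigl(x_{j_1}/x_{j_2},\ldots,x_{j_{m-1}}/x_{j_m},\,tx_{j_m}\bigr),\qquad0<x_{j_1}\le\dots\le x_{j_m}.
\]
These converge as $t\to0$, which gives \eqref{eq:rv}. Assumption~\ref{ass:smooth} was checked in Section~\ref{sec:intro}. For $\eta<c$ and small $t$, the quantity in Assumption~\ref{ass:sep} equals
\[
c^{-1}\bigl\{\phi(t^{1-\delta}/c,\,t^\delta)-\phi(\eta/c,\,t/\eta)\bigr\},
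\]
where $\phi$ belongs to the pair $(i,j)$. Both values of $\phi$ tend to $\phi(0,0)$ as $t\to0$ and then $\eta\to0$. So Assumption~\ref{ass:sep} holds. It remains to prove \eqref{eq:expansion} for every $\beta$.

\smallskip
\noindent \textbf{The class $\cH_\ell$.} \quad
By \eqref{eq:taylor} with $P=\{m\}$, the function $\ell_t$ has an expansion in powers of $t$ to any order, uniformly on $[0,1]^d$. Coordinates $z_j\le1$ have no effect on $h_x$, so $h_x^t=h_x$ as soon as $2t^{1-\delta}\le1$. Then $\nu_t(h_x)=c_\chi^{-1}\int_1^2\chi'(r)\,\ell_t(x/r)\d r$, and \eqref{eq:expansion} follows.

\smallskip
\noindent \textbf{The class $\cH_\cF$.} \quad
We use the Mellin transform \cite{FGD} and a decomposition into sectors, as is done for Feynman integrals \cite{KU}. Expanding the products in $\pi_J$, we see that $\nu_t(h)$ is a signed sum, over $\emptyset\ne J\subseteq I$, of the functions
\[
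g(t):=t^{-1}\EE H(t,U_I),\qquad H(t,u):=h_J(t/u)\prod_{i\in I}\chi(t^\delta/u_i).
\]
Here $U_I=(U_i)_{i\in I}$ is a subvector of the generic vector $U$, and $t/u$ is taken coordinatewise. We are interested in small $t$ only. We may thus multiply $H$ by a smooth function of $t$ that equals one near zero and vanishes for $t^\delta\ge\min(u_0,1/2)$, and we keep the same notation.

The function $H$ is smooth, vanishes if $u_i\ge t^\delta$ for some $i$, and has bounded derivatives of all orders with respect to $\log t$ and the $\log u_i$. Write $H(t,U_I)$ as the integral of its mixed derivative over $\{u\ge U_I\}$ and use Fubini's theorem:
\begin{equation}
\label{eq:parts}
g(t)=\frac1t\int_{(0,1]^I}\PP[U_I\le u]\,\Bigl\{\prod_{i\in I}(-u_i\partial_{u_i})\Bigr\}H(t,u)\prod_{i\in I}\frac{\mathrm{d}u_i}{u_i}.
\end{equation}
The integral converges absolutely, because $\PP[U_I\le u]\le\min_iu_i\le\prod_iu_i^{1/|I|}$. For the same reason, $g$ is smooth and $(t\partial_t)^rg=\Oh(1/t)$ for every $r$. For $\Re\zeta>1$, two integrations by parts give
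\begin{equation}
\label{eq:mellin}
g^*(\zeta):=\int_0^1t^{\zeta}g(t)\frac{\mathrm{d}t}t=\frac1{\zeta^2}\int_0^1t^{\zeta}\,(t\partial_t)^2g(t)\frac{\mathrm{d}t}t.
\end{equation}

Insert \eqref{eq:parts} into the last integral. In the coordinates $\log(1/t)$ and $\log(1/u_i)$, the domain of integration is an orthant of dimension $m:=|I|+1$. Cut it along the hyperplanes $u_i=u_{i'}$, $u_i=t$ and $u_i=t^\delta$, and subdivide the pieces into finitely many simplicial cones. Parametrize a cone with generators $\xi_1,\ldots,\xi_m$ by $\sum_l\xi_l\log(1/y_l)$, where $y\in(0,1]^m$. A linear form that is non-negative on the cone is non-negative at the generators. Hence $t$ and all $u_i$ are monomials in $y$. For any two of the quantities $u_i$, $t$ and $t^\delta$, the ratio of the smaller to the larger is a monomial too. Write $t=y^e$ and $\min_iu_i=y^b$. If $e_l=0$, then $b_l>0$, because $\xi_l\ne0$.

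On each cone, $H$ is quasi-smooth in $y$. For the factors $\chi(t^\delta/u_i)$, this holds because both $\chi(r)$ and $\chi(1/r)$ are smooth on $[0,1]$. For $h_J$, let $v:=(t/u_j)_{j\in J}$ and let $v_*$ be its largest coordinate. The entries of $v/v_*$ are monomials and $\|v/v_*\|_p\ge1$, so $f_J(v/\|v\|_p)$ is quasi-smooth. Either $v_*$ or $1/v_*$ is a monomial, so $\chi(\|v\|_p)$ is quasi-smooth as well.

The operators $t\partial_t$ and $u_i\partial_{u_i}$ are constant linear combinations of the $y_l\partial_{y_l}$. On the support of $H$, the probability in \eqref{eq:parts} is $y^b$ times a quasi-smooth function, by \eqref{eq:corner}. Consequently, $\zeta^2g^*(\zeta)$ is a finite sum of integrals
\[
\int_{(0,1]^m}\Theta(y)\prod_{l=1}^my_l^{\,b_l+(\zeta-1)e_l}\,\frac{\mathrm{d}y_l}{y_l}
\]
with $\Theta$ quasi-smooth. The monomials in $\Theta$ do not depend on $f$, and the derivatives of the smooth function are bounded uniformly in $f\in\cF$.

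Apply \eqref{eq:taylor} to $\Theta$, with $P:=\{l:e_l>0\}$ and $N$ large. Each term contributes
\[
\prod_{l\in P'}\{b_l+c_l+(\zeta-1)e_l\}^{-1}
\]
times a function that is holomorphic and bounded on $\Re\zeta>-\beta-2$, uniformly in $f$. Thus $g^*$ extends meromorphically to this half-plane. Its poles lie in a finite set of real numbers that does not depend on $f$, and their orders are at most $m+2$. Outside any fixed neighborhood of this set, $|g^*(\zeta)|\le C|\zeta|^{-2}$, uniformly in $f$.

In the inversion formula $g(t)=(2\pi\mathrm i)^{-1}\int_{\Re\zeta=2}t^{-\zeta}g^*(\zeta)\d\zeta$, move the line of integration to an abscissa in $[-\beta-1,-\beta]$ that avoids the poles. The new integral is $\Oh(t^\beta)$. The residues form a finite linear combination of functions $t^\rho(\log t)^r$ with $\rho$ real, and by Cauchy's formula the coefficients are bounded uniformly in $f$. Now sum over $I$ and $J$. By Proposition~\ref{prop:uncorrected}, $\nu_t(h)\to\nu(h)$, so the terms with $\rho\le0$ must add up to the constant $\nu(h)$. This is \eqref{eq:expansion}. \qed

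%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Proposition~\ref{prop:examples}}
\label{app:examples}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Property \eqref{eq:corner} is clearly preserved by finite mixtures. The three families are closed under permuting and deleting components, so we may take $j_l=l$. Let $y:=(u_1/u_2,\ldots,u_{m-1}/u_m,u_m)$. It suffices to show that, for small $u_m$,
\[
\Pi(u):=\PP[U_2>u_2,\ldots,U_m>u_m\mid U_1=u_1]
\]
is quasi-smooth in $y$. Indeed, by inclusion--exclusion the same is then true of $\PP[U_2\le u_2,\ldots,U_m\le u_m\mid U_1=u_1]$. The function $\phi$ is obtained from the latter by replacing $y_1$ with $ry_1$ and integrating over $r\in[0,1]$, and this preserves quasi-smoothness.

In each case we use a variable $s$ related to $u$ by $u=s^\gamma L(s^\theta)$, with $\gamma,\theta>0$, $L$ smooth and $L(0)>0$. The inverse function theorem, applied to $u^{\theta/\gamma}$ as a function of $s^\theta$, gives $s=u^{1/\gamma}\tilde L(u^{\theta/\gamma})$ near zero, with $\tilde L$ smooth and positive. Therefore $s_l$ and $s_l/s_{l'}$, for $l\le l'$, are monomials times positive quasi-smooth functions. All their positive powers are quasi-smooth.

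(a) Let $1/s$ be the upper $u$-quantile of the univariate Student law, so that $\gamma=\kappa$ and $\theta=2$. Let $r_l$ be the correlation parameter of the components $1$ and $l$. For a Student vector $X$, the vector $((X_l-r_lX_1)/(\kappa+X_1^2)^{1/2})_{l\ge2}$ is independent of $X_1$. It has a non-singular Student distribution, whose distribution function $T$ is smooth. Hence
\[
\Pi(u)=T\Bigl(\Bigl(\frac{s_1/s_l-r_l}{\sqrt{1+\kappa s_1^2}}\Bigr)_{l\ge2}\Bigr)
\]
is quasi-smooth.

(b) Let $u=1-g(s)$ and $\Sigma:=s_1+\dots+s_m$. Near zero, $-g'(s)=s^{\gamma-1}L_1(s^\theta)$ with $L_1$ smooth and positive. Thus
\[
\Pi(u)=\frac{g'(\Sigma)}{g'(s_1)}=\Bigl(\frac{s_1}\Sigma\Bigr)^{1-\gamma}\frac{L_1(\Sigma^\theta)}{L_1(s_1^\theta)}.
\]
This is quasi-smooth, because $\Sigma/s_m$ is quasi-smooth and at least one.

(c) Let $u=1-e^{-s}$. Then $\Pi(u)=e^{s_1-\ell(s)}\partial_1\ell(s)$ and $\ell(s)=\sum_js_j\partial_j\ell(s)$. It is therefore enough to consider the functions $\partial_j\ell(s)$.

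In the asymmetric logistic model, $\ell$ is a sum of terms $\{\sum_l(a_ls_l)^\vartheta\}^{1/\vartheta}$ with $a_l\ge0$ and $\vartheta\ge1$. The $j$th derivative of such a term is $a_j(a_js_j)^{\vartheta-1}\{\sum_l(a_ls_l)^\vartheta\}^{1/\vartheta-1}$. It is homogeneous of degree zero. Dividing $s$ by its last coordinate with $a_l>0$ shows that it is quasi-smooth.

In the H\"usler--Reiss model, $\partial_j\ell(s)$ is a non-singular Gaussian distribution function evaluated at $(\log(s_j/s_l))_{l\ne j}$. A partial derivative of such a function at a point $v$ is bounded by $C\exp(-c\sum v_l^2)$, where the sum runs over the variables in which one has differentiated. Hence, as a function of the ratios $s_j/s_l$ for $l>j$ and $s_l/s_j$ for $l<j$, it has bounded derivatives of all orders and extends smoothly to ratios equal to zero. So it is quasi-smooth. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
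\section{Proof of Theorem~\ref{thm:sharp}}
\label{app:sharp}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We superpose infinitely many perturbations of the far tail, of the kind used in \cite{HW,DH}. Put $\beta_m:=\beta$ in case (a) and $\beta_m:=m$ in case (b). For a sequence of sample sizes $n_m$, let
\[
s_m:=n_m^{-1/(2\beta_m+1)},\qquad\epsilon_m:=s_m^{\beta_m},\qquad\text{so that}\quad n_m\epsilon_m^2s_m=1.
\]
By the hypothesis on $a$, we can choose $n_m\uparrow\infty$ such that $k(n_m)\epsilon_m^2\ge m$ and $s_{m+1}\le s_m/2$, and such that $\sum_m\epsilon_m$ is as small as we wish.

\smallskip
\noindent \textbf{The copulas.} \quad
Start from the distribution function $C_0(u):=(\sum_ju_j^{-1}-d+1)^{-1}$ for $U$. It has uniform margins and clearly satisfies \eqref{eq:corner}. Its density is $d!\,C_0(u)^{d+1}\prod_ju_j^{-2}$, which is at least $c\|u\|_1^{1-d}$ on the cone $\mathcal C:=\{u:\max_ju_j\le2\min_ju_j\}$.

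Let $\Gamma$ be smooth on $(0,\infty)^d$, homogeneous of degree one and zero outside $\mathcal C$, with $\Gamma(\mathbf1)=1$. For $\omega\in\{0,1\}^{\mathbb N}$, define
\[
C_\omega(u):=C_0(u)+\eta_\omega(\|u\|_1)\,\Gamma(u),\qquad
\eta_\omega(s):=\sum_{m\ge1}\omega_m\epsilon_m\{1-\chi(2s/s_m)\}.
\]
The $m$th perturbation vanishes if some $u_j$ equals $0$ or $1$. It is the distribution function of a signed measure with density bounded by
\begin{equation}
\label{eq:perturbation}
C\epsilon_m\|u\|_1^{1-d}\,\1\{u\in\mathcal C,\ \|u\|_1\le s_m\}.
\end{equation}
If $\sum_m\epsilon_m$ is small, each $C_\omega$ is therefore a distribution function with uniform margins, and its density is at least half that of $C_0$.

The perturbation adds $(-1)^{d-1}\eta_\omega(t\|x\|_1)\Gamma(x)$ to $\ell_t(x)$. So \eqref{eq:rv} holds, the exponent measure is absolutely continuous, and flipping $\omega_m$ changes $\ell(\mathbf1)$ by $\pm\epsilon_m$. Assumption~\ref{ass:sep} is inherited from $C_0$, since the perturbation lives on $\mathcal C$. In case (a),
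\[
|\eta_\omega(s)-\eta_\omega(0)|\le\sum_{m:\,s_m\le2s}s_m^\beta\le Cs^\beta,
\]
so Assumption~\ref{ass:bias} holds with the filter that Theorem~\ref{thm:corner} provides for $C_0$. In case (b), $\sum_m\epsilon_ms_m^{-r}<\infty$ for every $r$. Hence $\eta_\omega$ is $C^\infty$ up to zero, and $C_\omega$ satisfies \eqref{eq:corner}.

\smallskip
\noindent \textbf{The testing argument.} \quad
Let $\omega$ and $\omega'$ differ only in position $m$. By \eqref{eq:perturbation}, the chi-square divergence between the two laws is at most $C\epsilon_m^2s_m=C/n_m$. The total variation distance between the laws of $n_m$ observations is then at most $1-c$, for some $c>0$ that depends on neither $m$ nor $\omega$. With
\[
p_m(\omega):=\PP_\omega\bigl[\,|T_{n_m}-\ell_\omega(\mathbf1)|\ge\epsilon_m/2\,\bigr],
\]
it follows that $p_m(\omega)+p_m(\omega')\ge c$. Now let the $\omega_m$ be independent fair coin tosses. Then $p_m$ has mean at least $c/2$ for every $m$. By Fatou's lemma, there is an $\omega$ with $\limsup_mp_m(\omega)\ge c/2$. Since $k(n_m)\epsilon_m^2\to\infty$, the sequence $\sqrt k\,\{T_n-\ell_\omega(\mathbf1)\}$ is not bounded in probability under $C_\omega$. \qed

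\end{document}
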